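# Optimal Gromov–Wasserstein maps need not exist: a negative answer to Sturm's challenge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturm asked whether the Gromov–Wasserstein problem between smooth Riemannian manifolds of equal dimension is solved by a map. We show that it need not be. On any two closed connected manifolds of the same dimension $n\ge2$, there is a nonempty open set of pairs of metrics for which no optimal coupling of the normalized volumes is induced by a map, in either direction. This holds for every exponent $p\ge 2$, and there are also examples with smooth positive densities on a Euclidean ball. For squared Euclidean distances and positive densities on $\mathbb R^n$, we give an exact criterion for an optimizer with invertible cross-covariance to be a map, and show that nonexistence is open and dense.

## 1. Introduction

For metric probability spaces $(X,d_X,\mu)$ and $(Y,d_Y,\nu)$, a coupling $\pi$ of $\mu$ and $\nu$ is **$(p,q)$-optimal** if it minimizes
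$$\operatorname{dis}_{p,q}(\pi)=\iint\big|d_X(x,x')^q-d_Y(y,y')^q\big|^p\,d\pi(x,y)\,d\pi(x',y').$$
The case $q=1$ defines the Gromov–Wasserstein, or $L^p$-distortion, distance [Me, St]. We call $\pi$ **Monge** if it is induced by a Borel map $X\to Y$ or by a Borel map $Y\to X$.

Sturm [St, Challenge 3.6] asked for an analogue of the Brenier–McCann theorem: the existence of optimal maps between nice spaces, such as smooth Riemannian manifolds of equal dimension.

### Previous results

- Sturm [St, Theorem 9.21] obtained optimal maps for $p=q=2$ and rotationally invariant densities on $\mathbb R^n$. Vayer [Va, Proposition 4.2.4] gave another sufficient condition and suggested looking for a necessary one.
- Dumont, Lacombe and Vialard [DLV, Theorem 3.6] treated $p=q=2$ for compactly supported Euclidean measures with absolutely continuous source. They proved that some optimizer lies on two graphs, and on one graph if a cross-covariance matrix has corank at least two. They gave numerical evidence, in dimension one, that two graphs can be needed. Characterizing existence in this case is described as open in [SWWD].
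- Mémoli and Needham [MN] proved that, for nonatomic spaces, the infimum over maps equals the minimum over couplings.
- Nguyen [Ng] found optimal maps between round spheres for $(p,q)=(2,1)$.

I know of no earlier counterexample for Riemannian manifolds of equal dimension, and no earlier proof of nonexistence for smooth positive densities.

### New results

**Theorem A.** *Let $n\ge2$, $2\le p<\infty$ and $1\le q<\infty$.*

*(a) Let $N_1,N_2$ be closed connected smooth $n$-manifolds. There is a nonempty $C^\infty$-open set of pairs of Riemannian metrics on $N_1,N_2$ for which no $(p,q)$-optimal coupling of the normalized volume measures is Monge.*

*(b) There are two smooth, strictly positive probability densities on the closed unit ball of $\mathbb R^n$ for which no $(p,q)$-optimal coupling is Monge.*

This answers Sturm's existence question negatively for every finite $p\ge2$, including the principal case $(p,q)=(2,1)$. By [MN], the infimum over maps is not attained in these examples. The range $1\le p<2$ is not treated here.

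Let $\mathcal D$ be the set of centred probability measures on $\mathbb R^n$ with finite fourth moment and an almost everywhere positive density. Give it the Wasserstein metric $W_4$. Write $M_\pi=\int xy^{\mathsf T}d\pi$.

**Theorem B.** *Let $n\ge1$ and $p=q=2$.*

*(a) Let $\pi$ be an optimal coupling of $\mu,\nu\in\mathcal D$ with $M_\pi$ invertible. Then $\pi$ is Monge if and only if*
$$y\cdot M_\pi^{-1}x\ge-1\qquad\text{for all }(x,y)\in\operatorname{supp}\pi. \tag{1}$$
*In that case it is induced by a map in both directions.*

*(b) For an open dense set of pairs in $\mathcal D\times\mathcal D$, no optimal coupling is Monge.*

### The idea

The key idea comes from Ahmad, Kim and McCann [AKM, proof of Theorem 5.1], following [CMN]. Suppose $x$ supplies $y_1$, and $c(\cdot,y_2)-c(\cdot,y_1)$ has a strict global minimum at $x$. Then no other point can supply $y_2$. Such pairs $(x,y_2)$ form the second limb of a numbered limb system.

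In [AKM], and in [DLV], this bounds the number of limbs from above. We use it to bound that number from below. If the points $y_2$ fill a set of positive measure, they must be supplied, so mass splits. A similar phenomenon for a fixed cost appears in Gangbo and McCann [GM]. The difficulty in Theorem A is that the cost depends on the unknown optimizer and involves nonsmooth distance functions.

## 2. Forcing a second limb

Suppose $\pi$ minimizes $\iint\ell(d_X,d_Y)\,d\pi\,d\pi$. Differentiating along segments of couplings shows that $\pi$ solves the Kantorovich problem for
$$c_\pi(x,y)=\int\ell\big(d_X(x,x'),d_Y(y,y')\big)\,d\pi(x',y').$$
In all our applications $c_\pi$ is continuous, nonnegative and integrable. Hence $\operatorname{supp}\pi$ is $c_\pi$-cyclically monotone [Vi, Theorem 5.10].

We write $|E|$ for Lebesgue measure.

**Lemma 1.** *Let $X,Y$ be Polish spaces, let $c$ be continuous, and let $\pi=(\mathrm{id},T)_\#\mu$ have $c$-cyclically monotone support. Let $U\subset X$ be closed and $V\subset Y$ compact, each identified homeomorphically with a closed subset of $\mathbb R^n$. Let $E\subset U$ be Borel, with $(x,Tx)\in\operatorname{supp}\pi$ and $Tx\notin V$ for all $x\in E$. Suppose that, for some $\gamma,K>0$:*

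*(i) for each $x\in E$ there is $y\in V$ with*
$$c(\tilde x,y)-c(\tilde x,Tx)\ge c(x,y)-c(x,Tx)+\gamma|\tilde x-x|^2\quad\text{for all }\tilde x\in U; \tag{2}$$

*(ii) for all $x,\tilde x\in E$ and $y,\tilde y\in V$,*
$$|c(x,y)+c(\tilde x,\tilde y)-c(x,\tilde y)-c(\tilde x,y)|\le K|x-\tilde x||y-\tilde y|.$$

*Then there is a Borel set $F\subset V$ with $\pi(U\times F)=0$ and $|F|\ge(2\gamma/K)^n|E|$.*

*Proof.* By Lusin's theorem and an increasing union, we may assume that $E$ is compact and $T|_E$ is continuous. The pairs $(x,y)\in E\times V$ satisfying (2) then form a compact set $Z$. Let $F$ be its projection to $V$.

Suppose $(x,y)\in Z$ and $(\tilde x,y)\in\operatorname{supp}\pi$ with $\tilde x\in U$. Monotonicity gives
$$c(x,Tx)+c(\tilde x,y)\le c(x,y)+c(\tilde x,Tx),$$
so $\tilde x=x$ by (2). Thus $\pi(U\times F)=\pi(E\times F)$, which is zero because $T(E)\cap V=\emptyset$.

For $(x,y),(\tilde x,\tilde y)\in Z$, add the two inequalities (2). Monotonicity for $(x,Tx),(\tilde x,T\tilde x)$ and (ii) then give
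$$2\gamma|x-\tilde x|^2\le K|x-\tilde x||y-\tilde y|.$$
So $Z$ is the antigraph of a $K/(2\gamma)$-Lipschitz map from $F$ onto $E$. The volume bound follows. ∎

## 3. Proof of Theorem B

For centred marginals, expanding the square gives
$$\operatorname{dis}_{2,2}(\pi)=\text{const}-4\int|x|^2|y|^2d\pi-8\|M_\pi\|_{\rm HS}^2. \tag{3}$$
Put $M=M_\pi$. Up to a positive factor and functions of one variable, $c_\pi$ is
$$c(x,y)=-|x|^2|y|^2-4x\cdot My.$$

**Part (a).** Condition (1) is unchanged when the two marginals are exchanged, so it suffices to consider maps $x\mapsto y$. For $x\ne0$ set
$$\xi=M^{-1}x,\qquad \tau=-\frac{2(1+y\cdot\xi)}{|\xi|^2},\qquad \hat y=y+\tau\xi .$$
Then $|y|^2-|\hat y|^2=2\tau$, and therefore
$$c(\tilde x,\hat y)-c(\tilde x,y)=2\tau\big(|\tilde x-x|^2-|x|^2\big). \tag{4}$$

Suppose $\pi=(\mathrm{id},T)_\#\mu$ and (1) fails at $(x_0,y_0)\in\operatorname{supp}\pi$. There $\tau=\tau_0>0$ and $\hat y_0\neq y_0$. Choose a closed ball $V$ about $\hat y_0$ and a bounded neighbourhood $O$ of $(x_0,y_0)$ on which $\tau\ge\tau_0/2$, $\hat y\in V$ and $y\notin V$.

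The set $E=\{x:(x,Tx)\in O\cap\operatorname{supp}\pi\}$ has positive $\mu$-measure, so $|E|>0$. By (4), Lemma 1 applies with $U=\mathbb R^n$. It gives $F$ with $|F|>0$ and $\nu(F)=0$, contradicting $\nu\in\mathcal D$.

Conversely, assume (1). Since $-c$ is convex in $x$, the relation
$$\{(x,-\nabla_xc(x,y)):(x,y)\in\operatorname{supp}\pi\}$$
is monotone. It is therefore at most single-valued at almost every $x$ [AA]. At such an $x\ne0$, let $y,y'$ be two partners with $2s:=|y|^2-|y'|^2\ge0$. Equality of the gradients gives $y'=y+s\xi$. If $s>0$, expanding $|y'|^2$ gives $1+y\cdot\xi=-s|\xi|^2/2<0$, contrary to (1). Thus $y'=y$, and $\pi$ is induced by a map.

**Part (b).** Work first with all centred measures of finite fourth moment. Let $\mathcal G$ be the set of pairs for which every optimizer has invertible $M_\pi$ and violates (1). Since $\mathcal D$ is dense, it suffices by (a) to show that $\mathcal G$ is open and dense.

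If the marginals converge in $W_4$, any sequence of optimizers has a $W_4$-convergent subsequence. Its limit is optimal, because the distortion is $W_4$-continuous and, by gluing, every coupling of the limit marginals is a limit of couplings. The matrices $M_\pi$ converge too, and each point of the limit support is a limit of support points. Hence $\mathcal G$ is open.

For density, consider uniform measures on $L\ge n+2$ points $x_i$ and $L$ points $y_i$, recentred. For generic positions, the $L!$ permutation couplings have distinct distortions and invertible cross-covariances. Indeed, each of these conditions is the nonvanishing of a polynomial. To see that the polynomials are nonzero, fix a permutation $\varsigma$ and take $y_{\varsigma(i)}=x_i$, with the $x_i$ affinely spanning and their mutual distances distinct.

By (3) the distortion is concave. A generic pair $(\mu,\nu)$ of this form thus has a unique optimizer $\pi$, and $M=M_\pi$ is invertible. Such pairs are dense.

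Fix such a pair and a unit vector $e$. Put $x_0=Re$ and $y_0=-RM^{-1}e$. For large $R$ we have $y_0\cdot M^{-1}x_0<-1$, and
$$c(x_0,y_0)+c(x,y)<c(x_0,y)+c(x,y_0) \tag{5}$$
for all atoms $x$ of $\mu$ and $y$ of $\nu$. This is because the left side is of order $-R^4$ and the right side is $O(R^2)$.

Recentre $(1-\varepsilon)\mu+\varepsilon\delta_{x_0}$ and $(1-\varepsilon)\nu+\varepsilon\delta_{y_0}$. As $\varepsilon\to0$, all their optimizers converge to $\pi$. The strict inequalities therefore persist for the translated points and the new matrices. By (5) and monotonicity, every optimizer charges the translate of $(x_0,y_0)$. So the perturbed pair lies in $\mathcal G$ for small $\varepsilon>0$. ∎

## 4. A criterion for nonexistence

Fix $n,p,q$ as in Theorem A. We will place almost all the mass near finitely many landmarks, which determine the cost. An $n$-dimensional core carries mass $k^{-2}$. On each side, an outlying piece of mass $k^{-3}$ forces splitting.

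### 4.1 Normalizing the integrand

Put $\Lambda=1+2q(p-2)$ and $\lambda=\Lambda^{1/q}$. Define
$$\Phi(\alpha,\beta)=|\alpha-\Lambda\beta|^p+(\Lambda-1)^{p-1}(\alpha^p-\Lambda\beta^p),\qquad \ell(s,r)=\Phi(s^q,r^q).$$
The minimizers of $J(\pi)=\iint\ell(d_X,d_Y)\,d\pi\,d\pi$ are exactly the $(p,q)$-optimal couplings between $(X,d_X)$ and $(Y,\lambda d_Y)$. Moreover,
$$\Phi\in C^2([0,\infty)^2),\qquad \ell\ge0,\qquad \ell(s,r)=0\iff s=r. \tag{6}$$
For $\Lambda=1$ this is clear. For $\Lambda>1$, apply strict convexity of $|\cdot|^p$ to
$$(\Lambda-1)\beta=\tfrac{\Lambda-1}{\Lambda}(\Lambda\beta-\alpha)+\tfrac1\Lambda(\Lambda-1)\alpha .$$

The function $\ell$ is smooth near $\{s=r>0\}$, and
$$\ell_{sr}=-p(p-1)q^2\Lambda\,(sr)^{q-1}|s^q-\Lambda r^q|^{p-2},$$
where the last factor is $1$ if $p=2$. Consequently, for some $\kappa>0$,
$$\ell_{ss}=\ell_{rr}=-\ell_{sr}=\kappa s^{pq-2}\ \text{ at }(s,s),\qquad \frac{\ell_{ssr}}{\ell_{sr}},\ \frac{\ell_{srr}}{\ell_{sr}}\ge-\frac12\ \text{ at }(1,1). \tag{7}$$
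For $p>2$ the two ratios are $q-\frac32$ and $q-1+\frac\Lambda2$. For $p=2$ both are $q-1$.

### 4.2 Models and approximations

A **model** consists of the following data.

- A core $C$, which is a closed Euclidean $n$-ball or a closed connected Riemannian $n$-manifold. Its normalized volume is $\sigma$.
- An open set $\Omega\subset C$ isometric to a Euclidean ball.
- Distinct landmarks $z_1,\dots,z_m\in\Omega$, with pairwise distinct weights $w_i>0$ of sum $1$.
- Compact metric spaces $X_0,Y_0$ containing $C$ isometrically, and points $x^*\in X_0\setminus C$ and $y^*\in Y_0\setminus C$.

On $X_0\times Y_0$ put
$$c(x,y)=\sum_iw_i\,\ell\big(d(x,z_i),d(y,z_i)\big).$$
We require two conditions.

**(M1)** On $C$, the functions $c(\cdot,y^*)$ and $c(x^*,\cdot)$ have unique minimizers $a$ and $b$. These are distinct points of $\Omega\setminus\{z_i\}$, and
$$c(x^*,y^*)>c(a,y^*)+c(x^*,b).$$

**(M2)** As quadratic forms, $D^2_{xx}c(a,a)>D^2_{xx}c(a,y^*)$ and $D^2_{yy}c(b,b)>D^2_{yy}c(x^*,b)$.

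If $f$ is differentiable at $x$, write
$$Rf(x,\tilde x)=f(\tilde x)-f(x)-\nabla f(x)\cdot h,\qquad h=\tilde x-x.$$

Fix a constant $A$ and closed balls $B_a,B_b\subset\Omega\setminus\{z_i\}$ centred at $a,b$. A **$k$-approximation of $X_0$** is a compact metric probability space $(X,d_X,\mu)$ with a Borel map $P:X\to X_0$ satisfying (A1)–(A4).

**(A1)** $|d_X(x,x')-d(Px,Px')|\le k^{-4}$ for all $x,x'$.

**(A2)** On every Borel set, $P_\#\mu$ differs by at most $k^{-4}$ from
$$(1-k^{-2}-k^{-3})\sum_iw_i\delta_{z_i}+k^{-2}\sigma+k^{-3}\delta_{x^*}.$$

**(A3)** $P$ is a $2$-bi-Lipschitz bijection from $P^{-1}(B_a\cup B_b)$ onto $B_a\cup B_b$. We identify these sets.

Call $x'\in X$ *heavy* if $Px'$ is a landmark, and *light* otherwise. Define functions on $B_a$ by
$$f_{x'}=\begin{cases}d_X(\cdot,x')^q-|\cdot-z_i|^q&\text{if }Px'=z_i,\\ d_X(\cdot,x')^q&\text{if $x'$ is light.}\end{cases}$$

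**(A4)** We have $\int\operatorname{Lip}(f_{x'})\,d\mu(x')\le Ak^{-2}$. For each $x\in B_a$ there is a function $K_x\ge0$ with $\int K_x\,d\mu\le Ak^{-2}$ such that
$$Rf_{x'}(x,\tilde x)\le K_x(x')|h|^2\qquad(\tilde x\in B_a)$$
whenever $f_{x'}$ is differentiable at $x$.

A $k$-approximation $(Y,d_Y,\nu,Q)$ of $Y_0$ is defined in the same way, with $y^*$ in (A2) and $B_b$ in (A4).

**Proposition 2.** *Fix a model and $A,B_a,B_b$. For all sufficiently large $k$, no minimizer of $J$ between $k$-approximations of $X_0$ and $Y_0$ is Monge.*

We first turn the one-sided bound (A4) into a two-sided bound off a small set. This is how we handle cut loci. All $O(\cdot)$ constants in this section are independent of $k$.

**Lemma 3.** *Let $U$ be a closed ball whose concentric dilate $6U$ lies in $B_a$. For large $k$, and all $x\in U$ outside a set of measure $O(k^{-3/2})$, the function $f_{x'}$ is differentiable at $x$ for $\mu$-almost every $x'$, and*
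$$\int|Rf_{x'}(x,\tilde x)|\,d\mu(x')\le2k^{-1/2}|h|^2\qquad\text{for all }\tilde x\in U.$$

*Proof.* The differentiability statement holds for almost every $x$, by Rademacher's and Fubini's theorems. Put $\delta=Ak^{-2}$ and
$$G=\delta|\cdot|^2-\int f_{x'}\,d\mu(x').$$
At these points $x$, (A4) gives $RG(x,\cdot)\ge0$. So $G$ is convex. It is also $O(\delta)$-Lipschitz. Testing against a cutoff function shows that the positive measure $\Delta G$ has mass $O(\delta)$ on $5U$.

Since $|t|\le2K-t$ whenever $t\le K$ and $K\ge0$,
$$\int|Rf_{x'}(x,\tilde x)|\,d\mu(x')\le\delta|h|^2+RG(x,\tilde x).$$

Let $\mathcal M$ be the Hardy–Littlewood maximal function of $\Delta G|_{5U}$. The function $RG(x,\cdot)$ is convex and nonnegative. Its value at $\tilde x$ is at most its average over $B(\tilde x,|h|)$, and hence
$$RG(x,\tilde x)\le \frac{2^n}{|B(x,2|h|)|}\int_{B(x,2|h|)}\big(G-G(x)\big)\le C_n|h|^2\mathcal M(x).$$
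The last inequality holds because the spherical mean of $G$ at radius $s$ has derivative $\Delta G(B(x,s))/\operatorname{area}(\partial B(x,s))$.

By the weak $(1,1)$ inequality, $|\{C_n\mathcal M>k^{-1/2}\}|=O(\delta k^{1/2})=O(k^{-3/2})$. ∎

### 4.3 Proof of Proposition 2

The only property of $\Phi$ we use is (6), which is symmetric in the two variables. It therefore suffices to exclude maps $X\to Y$. Suppose that along a sequence $k\to\infty$ there are minimizers $\pi_k=(\mathrm{id},T)_\#\mu$. We suppress $k$ in $X,Y,\mu,\nu,P,Q,T$. Put $c_k=c_{\pi_k}$ and $\bar\pi_k=(P\times Q)_\#\pi_k$.

**Step 1: the landmarks are matched.** By (A2), some coupling has $Px=Qy\in C$ with probability $1-O(k^{-3})$. Since $\ell$ is locally Lipschitz, (A1) and minimality give
$$J(\bar\pi_k)=O(k^{-3}).$$

Any limit of the matrices $(\bar\pi_k\{(z_i,z_j)\})_{ij}$ is thus a self-coupling of $\sum w_i\delta_{z_i}$ with $J=0$. By (6) its support preserves distances, so it is a weight-preserving permutation. The weights are distinct, and hence
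$$\bar\pi_k\{(z_i,z_i)\}\to w_i. \tag{8}$$
Restricting one of the two integrations in $J(\bar\pi_k)$ to these atoms gives the first statement below. The second follows from (8) and (A1).
$$\int c\,d\bar\pi_k=O(k^{-3}),\qquad \sup_{x,y}|c_k(x,y)-c(Px,Qy)|\to0. \tag{9}$$

**Step 2: the limiting support.** Along a subsequence, the closures of $(P\times Q)(\operatorname{supp}\pi_k)$ converge in Hausdorff distance to a compact set $\Gamma$. By (9), $\Gamma$ is $c$-cyclically monotone.

Each fixed ball of $C$ has $P_\#\mu$-mass at least a constant times $k^{-2}$, for large $k$. By (9), some point of $(P\times Q)(\operatorname{supp}\pi_k)$ above that ball has $c=O(1/k)$. So every $x\in C$ has a partner $y$ in $\Gamma$ with $c(x,y)=0$. This $y$ has the same landmark distances as $x$, and thus $c(\cdot,y)=c(\cdot,x)$.

We claim that
$$c(x,y)\le c(x,u)+c(v,y)\qquad\text{for }(x,y)\in\Gamma,\ u,v\in C. \tag{10}$$
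Divide a geodesic from $u$ to $v$ evenly by points $u=x_0,\dots,x_L=v$, and take their zero-cost partners. Cyclical monotonicity gives
$$c(x,y)\le c(x,u)+\sum_{j=1}^Lc(x_{j-1},x_j)+c(v,y).$$
By (6), each term of the sum is $O(L^{-2})$. Letting $L\to\infty$ proves (10).

It follows that
$$(x,y)\in\Gamma,\quad x\in C\cup\{x^*\},\quad y\in\{a,y^*\}\quad\Longrightarrow\quad x=a. \tag{11}$$
Indeed, if $x=x^*$, then (10) with $(u,v)=(b,a)$ contradicts (M1) for either value of $y$. If $x\in C$, take $(u,v)=(x,a)$ to get $c(x,y)\le c(a,y)$. For $y=y^*$ this forces $x=a$. For $y=a$ it gives $c(x,a)=0$, so $c(x,y^*)=c(a,y^*)$, and again $x=a$.

**Step 3: the sets $U,V,E$.** By (M2), choose $\gamma>0$ and a closed ball $U$ centred at $a$, with $6U\subset B_a$, such that
$$D^2_{xx}\big[c(x,y)-c(x,y^*)\big]\ge4\gamma I\qquad(x,y\in U). \tag{12}$$

Since $\nabla_xc(x,x)=0$, we have $D^2_{xy}c(a,a)=-D^2_{xx}c(a,a)$. This matrix is invertible, because $D^2_{xx}c(a,a)>D^2_{xx}c(a,y^*)\ge0$. Thus $y\mapsto\nabla_xc(a,y)$ maps a small closed ball $V\subset U$ centred at $a$ diffeomorphically onto a neighbourhood of $0$.

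Using (A3), regard $U$ as a subset of $X$ and $V$ as a subset of $Y$. By (11) and compactness, we can fix $V$ so small that, for large $k$,
$$(x,y)\in\operatorname{supp}\pi_k,\quad Px\in C\cup\{x^*\},\quad y\in V\quad\Longrightarrow\quad x\in U. \tag{13}$$

Let
$$E_0=\{x:(x,Tx)\in\operatorname{supp}\pi_k,\ Px\in C\cup\{x^*\},\ QTx=y^*\}.$$
By (11), $\sup_{x\in E_0}d(Px,a)\to0$. In particular $E_0\subset U$ for large $k$. By (A2),
$$k^{-3}-2k^{-4}\le\mu(E_0)\le k^{-2}\sigma(E_0)+k^{-4}.$$
Removing the exceptional set of Lemma 3 therefore leaves a Borel set $E\subset E_0$ with $|E|\ge c_1/k$, where $c_1>0$ is independent of $k$.

**Step 4: second-order convergence on $E$.** We claim that, uniformly in $x\in E$, $\tilde x\in U$ and $y\in Y$,
$$\begin{aligned}\nabla_xc_k(x,y)&=\nabla_xc(x,Qy)+o(1),\\ R[c_k(\cdot,y)](x,\tilde x)&=R[c(\cdot,Qy)](x,\tilde x)+o(1)|h|^2.\end{aligned} \tag{14}$$

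The function $c_k(\cdot,y)$ is the $\pi_k$-integral over $(x',y')$ of $\Phi(D(\cdot),\beta)$, where $D=d_X(\cdot,x')^q$ and $\beta=d_Y(y,y')^q$. The functions $D$ are uniformly Lipschitz on $U$. The integrand has gradient $\Phi_\alpha(D(x),\beta)\nabla D(x)$. With $\theta=D(\tilde x)-D(x)$, its remainder is
$$\Phi_\alpha(D(x),\beta)\,RD(x,\tilde x)+\theta^2\int_0^1(1-s)\,\Phi_{\alpha\alpha}(D(x)+s\theta,\beta)\,ds.$$

On the set $\{Px'=Qy'=z_i\}$, replace $D$ by $|\cdot-z_i|^q$ and $\beta$ by $d(Qy,z_i)^q$. By (A1) and uniform continuity of the derivatives of $\Phi$, this changes the gradient by $O(\operatorname{Lip}f_{x'})+o(1)$. It changes the remainder by
$$O(|Rf_{x'}|)+\big(O(\operatorname{Lip}f_{x'})+o(1)\big)|h|^2.$$
The other pairs $(x',y')$ have total mass $o(1)$, by (8). On them the gradient is $O(1)$ and the remainder is $O(|Rf_{x'}|+|h|^2)$. Integrating, and using (8), (A4) and Lemma 3, proves (14).

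**Step 5: the second limb.** Let $x\in E$. Since $\nabla_xc(a,y^*)=0$, (14) shows that the continuous map
$$V\ni y\longmapsto\nabla_xc_k(x,y)-\nabla_xc_k(x,Tx)$$
is uniformly within $o(1)$ of $\nabla_xc(a,\cdot)$. By Brouwer degree, it has a zero $y\in V$ for large $k$. For this $y$, (12) and (14) give (2) for the cost $c_k$.

Hypothesis (ii) of Lemma 1 holds with $K$ independent of $k$, by (A3) and boundedness of $\Phi_{\alpha\beta}$ on bounded sets. Also $Tx\notin V$, since $QTx=y^*$. Lemma 1 now gives $F\subset V$ with
$$\pi_k(U\times F)=0,\qquad \sigma(F)\ge c_2/k,$$
where $c_2>0$ is independent of $k$. By (13) and (A2),
$$c_2k^{-3}-k^{-4}\le\nu(F)\le\mu\{Px\notin C\cup\{x^*\}\}\le k^{-4}.$$
This is false for large $k$. ∎

## 5. Proof of Theorem A

It remains to construct models and their approximations. We verify (M2) by the following calculation.

**Lemma 4.** *Let $c_t(x,y)$ and $\varphi_t(x)$ be smooth in all variables near $t=0$, $x=y=u$. Assume that $\nabla_xc_t(x,x)=0$, that $H=D^2_{xx}c_0(u,u)>0$, and that $\varphi_0=c_0(\cdot,u)$. Put*
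$$\psi=\partial_t|_{t=0}\big[c_t(\cdot,u)-\varphi_t\big],\qquad \zeta=H^{-1}\nabla\psi(u).$$
*For small $t$, the function $\varphi_t$ has a unique critical point $a_t=u+t\zeta+O(t^2)$ near $u$, and*
$$D^2_{xx}c_t(a_t,a_t)-D^2\varphi_t(a_t)=tS+O(t^2),$$
*where*
$$S=D^2\psi(u)+(\zeta\cdot\nabla_y)D^2_{xx}c_0(u,u).$$

*Proof.* Apply the implicit function theorem to $\nabla\varphi_t(a_t)=0$. Since $\partial_t|_0\nabla\varphi_t(u)=-\nabla\psi(u)$, we get $\dot a_0=\zeta$. Now differentiate the difference of the Hessians at $t=0$. The terms with three $x$-derivatives cancel because $\varphi_0=c_0(\cdot,u)$. The remaining terms sum to $S$. ∎

We also use the lemma with $x$ and $y$ exchanged, at a point $v$. We call the resulting matrix $S'$.

### 5.1 The Riemannian model

Let $C$ be the $n$-sphere with a metric $g_C$ containing a flat ball $B(0,10)$. Distances in $\Omega=B(0,4)$ are Euclidean. Take the $2n$ landmarks $\pm e_j$, and put $u=-v=\varepsilon(e_1+e_2)$.

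Form $Y_0$ by attaching a segment of length $t$ to $C$ at $u$, with free end $y^*$. Form $X_0$ by attaching such a segment at $v$, with free end $x^*$.

Apply Lemma 4 with $c_t=c$ and
$$\varphi_t(x)=c(x,y^*)=\sum_iw_i\,\ell\big(d(x,z_i),|u-z_i|+t\big).$$
Here $H>0$ by (7), and $\psi(x)=-\sum_i w_i\ell_r(|x-z_i|,|u-z_i|)$. Thus
$$\nabla\psi(u)=\frac{\kappa}{pq-1}\,\nabla\Big(\sum_iw_i|\cdot-z_i|^{pq-1}\Big)(u).$$

Start with equal weights. The sum in brackets is strictly convex, since $pq-1\ge1$ and the landmarks are not collinear. So $\nabla\psi(u)$ vanishes exactly when $u=0$. At $u=0$, (7) gives
$$S=D^2\psi(0)=\frac\kappa n\Big(n-1+\frac{\ell_{ssr}}{\ell_{sr}}(1,1)\Big)I>0.$$
The same calculation with $\ell_{srr}$ gives $S'>0$ at $v=0$.

Fix $\varepsilon>0$ so small that $S$ and $S'$ remain positive. Both vectors $\zeta$ are now nonzero. Then perturb the weights to be distinct, keeping these open conditions.

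On $C$, the function $c(\cdot,u)$ vanishes only at $u$. Indeed, a zero has the same landmark distances as $u$, so it lies in $\Omega$, where these distances determine the point. Since $\varphi_t\to c(\cdot,u)$ uniformly, $a=a_t$ is the unique minimizer of $\varphi_t$ on $C$ for small $t$. The same argument gives $b$ near $v$. As $t\to0$,
$$c(x^*,y^*)\to c(v,u)>0,\qquad c(a,y^*)+c(x^*,b)\to0.$$
So for a fixed small $t>0$, conditions (M1) and (M2) hold, and $a,b\notin\{u,v\}$.

The line through $u$ and $v$ contains no landmark. We may therefore take $t$, and then $B_a,B_b$, so small that:

- both balls avoid $u$, $v$ and the landmarks;
- each segment from $B_a$ to a landmark avoids $v$ and the other landmarks;
- each segment from $B_b$ to a landmark avoids $u$ and the other landmarks.

### 5.2 Smooth approximations on a prescribed manifold

We construct $k$-approximations of $X_0$ on $N_1$. The construction for $Y_0$ on $N_2$ is the same. Fix $k$. For small $\eta>0$, modify $C$ as follows.

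*At the landmarks.* In $B(z_i,\eta)$ use the metric
$$(1+\chi_i)^2dx_1^2+dx_2^2+\dots+dx_n^2,$$
where $\chi_i\ge0$ is smooth and compactly supported. Every point remains within distance $\eta$ of the boundary, by moving in the $x_2$-direction. The added volume $\int\chi_i$ can be prescribed. Take it to be $k^2(1-k^{-2}-k^{-3})w_i\operatorname{Vol}(C)$.

*At $v$.* Replace $B(v,\eta)$ by a smooth collar, a cylinder $S^{n-1}(\eta/2)\times[0,t]$, and a cap. The collar and cap have diameter $O(\eta)$, and all three pieces have volume $o(1)$. Within the cap, take a connected sum with a tiny copy of $N_1$. Then add volume $\operatorname{Vol}(C)/k$ to the cap by the same stretching in a small flat ball.

This gives a smooth metric $g_\eta$ on $N_1$, of total volume $k^2\operatorname{Vol}(C)+o(1)$. Let $P$ send each stretched landmark ball to its centre, the collar to $v$, the cylinder to the attached segment, and the cap to $x^*$. Elsewhere let $P$ be the identity.

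Let $\mathcal U_\eta$ be the set of smooth metrics $g$ on $N_1$ such that
$$(1+\eta)^{-1}g_\eta<g<(1+\eta)g_\eta$$
and $\|g-g_C\|_{C^4}<\eta$ on the unmodified part of $C$. This set is open and contains $g_\eta$.

**Claim.** *There is $A$, independent of $k$, such that for $\eta$ small enough depending on $k$, every $g\in\mathcal U_\eta$, with its normalized volume, is a $k$-approximation.*

As $\eta\to0$, the errors in (A1) and (A2) tend to zero uniformly over $\mathcal U_\eta$, and $g$ tends to the flat metric near $B_a\cup B_b$. This gives (A1)–(A3). For (A4) we use Calabi's upper support functions.

*Light points.* Near $B_a$, the metric $g$ is $C^4$-close to flat. Given $x\in B_a$ and $x'\neq x$, choose $w$ on a minimizing geodesic from $x$ to $x'$, at distance $\min(d_X(x,x'),r_0)$ from $x$. Here $r_0$ is small and independent of $k$. The function $d_X(\cdot,w)+d_X(w,x')$ is smooth near $x$ and touches $d_X(\cdot,x')$ from above at $x$. Its Hessian there is $O(1/d_X(x,x'))$.

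Taking $q$-th powers and using these supports along $[x,\tilde x]$ gives
$$Rf_{x'}(x,\tilde x)\le A'|h|^2/d_X(x,x') \tag{15}$$
when $|h|\le d_X(x,x')/4$. For larger $|h|$, (15) follows from the uniform Lipschitz bound on $f_{x'}$. The constant $A'$ is independent of $k$.

The light points have total mass $O(k^{-2})$, and density $O(k^{-2})$ near $B_a$. Since $1/|x|$ is locally integrable for $n\ge2$, they contribute $O(k^{-2})$ to both integrals in (A4).

*Heavy points.* Let $Px'=z_i$ and $x\in B_a$, and fix a small $\delta>0$. Take a minimizing geodesic from $x$ to $x'$. As $\eta\to0$, its initial direction converges to that of $[x,z_i]$, uniformly in $x,x',g$. This holds because distances converge and that segment is the unique minimizing geodesic in $C$.

For small $\eta$, the segment with its last $\delta$ removed stays a fixed distance from all modified balls. So the geodesic converges to this part of the segment. Let $w$ be its point at arclength $|x-z_i|-\delta$. Using the local inverse of $\exp_w$ along the geodesic, the function
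$$|\exp_w^{-1}(\cdot)|_g+d_X(w,x')$$
is a smooth upper support for $d_X(\cdot,x')$ at $x$. By $C^4$-convergence of the metrics along the segment, its value, gradient and Hessian at $x$ differ from those of $|\cdot-z_i|$ by $o(1)+O(\delta)$.

Take $q$-th powers, and choose $\delta$ and then $\eta$ small. Then $f_{x'}$ has, at every point of $B_a$, a smooth upper support whose gradient and Hessian there have norm at most $k^{-2}$. Hence $\operatorname{Lip}f_{x'}\le k^{-2}$ and $Rf_{x'}\le k^{-2}|h|^2$. This proves the claim.

Now choose $k$ large enough for Proposition 2, and then $\eta$ small. We obtain nonempty open sets $\mathcal U$ and $\mathcal U'$ of metrics on $N_1$ and $N_2$ for which no minimizer of $J$ is Monge. The pairs $(g,\lambda^2g')$, with $g\in\mathcal U$ and $g'\in\mathcal U'$, prove Theorem A(a). ∎

### 5.3 The Euclidean model

Let $C$ be the closed ball of radius $3/2$ centred at $u=e_n$, and let $\Omega$ be its interior. Let $X_0$ and $Y_0$ be the closed balls about $0$ of radii $3\lambda$ and $3$. Write $\bar x$ for the reflection of $x$ in $\{x_n=0\}$.

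Choose $n$ affinely independent landmarks in $\Omega\cap\{x_n=0\}$, with distinct positive weights, and let $c_0$ be their cost. It is invariant under reflecting either variable, and $c_0(x,y)=0$ exactly when $x\in\{y,\bar y\}$. By (7), $D^2_{xx}c_0(u,u)>0$ and $D^2_{yy}c_0(u,u)>0$.

Add the $2n$ landmarks $z'_j=u+\rho\theta_j$, where $\theta_j$ runs over $\pm e_1,\dots,\pm e_n$. Give them weights $t\omega_j$, with distinct $\omega_j\in[1,2]$, and call the total cost $c_t$. For small $t>0$ all weights are distinct. Normalizing their sum does not affect (M1) or (M2).

Put $y^*=\bar u$ and $x^*=\bar v$, with $v$ close to $u$. Both points lie outside $C$. Apply Lemma 4 with $\varphi_t=c_t(\cdot,\bar u)$. Then
$$\psi(x)=\sum_j\omega_j\Psi_j(|x-z_j'|^q),\qquad \Psi_j(\alpha)=\Phi(\alpha,\rho^q)-\Phi(\alpha,|\bar u-z_j'|^q).$$
As $\rho\to0$, we have $\Psi_j'(\rho^q)\to p(\Lambda2^q)^{p-1}>0$, while $\Psi_j''(\rho^q)$ stays bounded. Therefore $\nabla\psi(u)=O(\rho^{q-1})$ and
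$$D^2\psi(u)=q\rho^{q-2}\sum_j\omega_j\Psi_j'(\rho^q)\big(I+(q-2)\theta_j\theta_j^{\mathsf T}\big)+O(\rho^{2q-2}).$$

Each matrix in brackets dominates $I-\theta_j\theta_j^{\mathsf T}\ge0$, and these latter matrices sum to $2(n-1)I$. Since $c_0$ does not depend on $\rho$, the second term of $S$ is $O(\rho^{q-1})$. Hence $S>0$ for small $\rho$.

With the variables exchanged and $v=u$, the same calculation applies, with limiting derivative $p\Lambda2^{q(p-1)}>0$. So $S'>0$ as well. Fix such a $\rho$, and then fix $v\ne u$ so close to $u$ that $S'$ remains positive.

On $C$, the function $c_0(\cdot,\bar u)$ vanishes only at $u$, and $c_0(\bar v,\cdot)$ vanishes only at $v$. Also $c_0(\bar v,\bar u)=c_0(v,u)>0$. Exactly as in §5.1, conditions (M1) and (M2) hold for small $t>0$. Fix such a $t$ and small balls $B_a,B_b$.

For the approximation, take $X=X_0$. Let $P$ collapse the $\eta$-balls about the landmarks and $x^*$ to their centres, and be the identity elsewhere. Spread the atoms of the measure in (A2) smoothly over these balls. Replace $k^{-2}\sigma$ by an $L^1$-close, smooth, strictly positive density on $X_0$ of the same mass, bounded by $O(k^{-2})$.

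Then (A1)–(A3) hold for small $\eta$. For heavy $x'$, we have $\|f_{x'}\|_{C^2(B_a)}=O(\eta)$. Light points satisfy (15) and are estimated as before. This gives (A4), with $A$ independent of $k$. Do the same for $Y_0$ and apply Proposition 2.

Both $(X_0,d)$ and $(Y_0,\lambda d)$ are Euclidean balls of radius $3\lambda$. Rescaling them to the unit ball proves Theorem A(b). ∎

**Remark.** The restriction $n\ge2$ in Theorem A(a) is necessary. Any two Riemannian circles are homothetic, and a homothety is optimal by (6), whose proof is valid for every $\Lambda\ge1$.
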